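\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Horn}{Horn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Bivariate Horn systems and Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dickenstein, Matusevich and Sadykov
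that bivariate Horn systems with generic parameters are holonomic, and of their
formula for the holonomic rank. The rank is read off from a Hilbert function.
The proof constructs no solutions, and it uses neither homological algebra nor
any result about $A$-hypergeometric systems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

An ordinary hypergeometric equation, such as that of Gauss, has as many
independent local solutions as its order. For two hypergeometric equations of
orders $d_1$ and $d_2$ in two variables, B\'ezout's theorem suggests the number
$d_1d_2$, but the classical examples show that this guess can fail. Horn's
function $G_3$ and Appell's function $F_1$ each satisfy two equations of order
two. For generic parameters the first system has four independent solutions,
and the second has only three (see~\cite{erdelyi}).

Dickenstein, Matusevich and Sadykov~\cite{DMS} found the correction term. They
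proved that a bivariate Horn system with generic parameters is holonomic, both
in its classical form and in a binomial form in more variables, and that its
rank is $d_1d_2$ minus a sum of explicit indices (Theorem~\ref{thm:main} below).
Their upper bound for the rank comes from counting the Puiseux polynomial
solutions and splitting the other solutions into $A$-hypergeometric functions.
Their lower bound comes from Gr\"obner deformations. A separate calculation with
resultants and differential operators gives the holonomicity of the classical
system.

Dickenstein, Matusevich and Miller~\cite{DMM} later treated all binomial
$D$-modules. Their work covers the binomial form of the theorem, by means of
binomial primary decomposition, Euler--Koszul homology and the rank formula for
$A$-hypergeometric systems \cite{GKZ,adolphson}. For the holonomicity of the
classical bivariate system they refer to~\cite{DMS}. Berkesch, Matusevich and
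Walther \cite{BMW,BMW2} transferred holonomicity from the binomial system to two
enlargements of the classical one, the saturated and the normalized Horn
systems.

The aim of this article is to prove the whole theorem from textbook commutative
algebra. The binomial system consists of Euler operators and a complete
intersection ideal of degree $d_1d_2$. Some components of this ideal can be
deleted without changing the system, and the rank is the degree of the ideal
that remains. The main simplification lies in the proof of the last assertion.
We do not separate the contributions of the remaining components. Instead, we
observe that the generic rank and the degree are both given by the leading
coefficient of one Hilbert polynomial. The classical system is then handled by a
change of variables and an inspection of two principal symbols.

Several ingredients come from earlier work, although we prove each of them here.
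Proposition~\ref{prop:components} is due to Dickenstein and
Sturmfels~\cite{DS}. Lemma~\ref{lem:saturation} adapts the elimination in the
proof of \cite[Theorem~8.1]{DMS}, and is an instance of the principle
from~\cite{DMM} that ``Andean'' components do not contribute for generic
parameters. The count over torus orbits in Section~\ref{sec:rank} is standard
\cite{hotta,BGM}, and the idea of viewing the rank as a fiber dimension of a
finite module over the parameter ring belongs to Matusevich, Miller and
Walther~\cite{MMW}; see also~\cite{BGM}. What we add is the direct computation
of the rank of that module. Its closest relatives are the argument for
Cohen--Macaulay toric rings in \cite{GKZ} and \cite[Section~4.3]{SST}, and the
computation of Euler--Koszul characteristics in \cite[Section~4]{SW}. The change
of variables in Section~\ref{sec:horn} is that of \cite[Section~5]{DMS}, applied
to modules as in~\cite{BMW}.

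\section{Horn systems and the rank formula}
\label{sec:formula}

Let $\B=(b_{jk})$ be an $n\times 2$ integer matrix of rank $2$ whose rows
$b_1,\dots,b_n$ add up to zero. Write $b^{(1)},b^{(2)}$ for its columns and $g$
for the greatest common divisor of its $2\times2$ minors. Put $d=n-2\geq 1$, and
let $A=(a_{lj})$ be a $d\times n$ integer matrix of rank $d$, with first row
$(1,\dots,1)$, such that $A\B=0$. Its columns are $a_1,\dots,a_n$. The number
$\vol(A)$ is the volume of their convex hull, normalized so that a unimodular
simplex of the affine lattice they generate has volume~$1$.

We work in the Weyl algebra $D_2$ in the variables $y_1,y_2$ and in the Weyl
algebra $D_n$ in the variables $x_1,\dots,x_n$. Set
$\theta_y=(y_1\partial_{y_1},y_2\partial_{y_2})$, $\partial_j=\partial_{x_j}$,
$\theta_j=x_j\partial_j$, and $[s]_m=s(s-1)\cdots(s-m+1)$. For $c\in\C^n$ and
$k=1,2$, let
\begin{align*}
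H_k&=\prod_{b_{jk}>0}[\,b_j\cdot\theta_y+c_j\,]_{b_{jk}}
 -y_k\prod_{b_{jk}<0}[\,b_j\cdot\theta_y+c_j\,]_{-b_{jk}},\\
T_k&=\prod_{b_{jk}>0}\partial_j^{\,b_{jk}}-\prod_{b_{jk}<0}\partial_j^{-b_{jk}}.
\end{align*}
Both operators have order $d_k=\sum_{b_{jk}>0}b_{jk}$. The \emph{lattice basis
ideal} of $\B$ is $I=\langle T_1,T_2\rangle\subseteq\C[\partial]$. The
\emph{Euler operators} are $E_l=\sum_j a_{lj}\theta_j$ for $1\le l\le d$. We
always write $\beta=Ac$, and for an ideal $J\subseteq\C[\partial]$ we put
\[
H(J,c)=D_nJ+\sum_{l=1}^d D_n(E_l-\beta_l).
\]

\begin{definition}
The \emph{classical} and the \emph{binomial Horn systems} are the left ideals
\[
\Horn(\B,c)=D_2H_1+D_2H_2\qquad\text{and}\qquad H_\B(c)=H(I,c).
\]
\end{definition}

The \emph{characteristic variety} of a left ideal $H\subseteq D_n$ is the zero
set in $\C^{2n}$ of the principal symbols of its elements, and $H$ is
\emph{holonomic} if this variety has dimension at most~$n$. The \emph{rank} of
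$H$ is the dimension of $\C(x)\otimes_{\C[x]}D_n/H$ over $\C(x)$. For holonomic
$H$, this is also the dimension of the space of holomorphic solutions near a
nonsingular point \cite[Theorem~1.4.19]{SST}. A statement holds for
\emph{generic} $c$ if it holds on a nonempty Zariski open subset of~$\C^n$.

\begin{definition}
The \emph{index} of the rows $b_i,b_j$ is
$\nu_{ij}=\min(|b_{i1}b_{j2}|,|b_{j1}b_{i2}|)$ if they lie in opposite open
quadrants, and $\nu_{ij}=0$ otherwise.
\end{definition}

We write $\sum_{\rm dep}$ and $\sum_{\rm indep}$ for sums over the pairs $i<j$
such that $b_i,b_j$ are linearly dependent and linearly independent,
respectively. The theorem to be proved is \cite[Theorem~2.5]{DMS}. We obtain it
by combining Corollary~\ref{cor:binomial} with Theorem~\ref{thm:horn}.

\begin{theorem}
\label{thm:main}
For generic $c\in\C^n$, the ideals $\Horn(\B,c)$ and $H_\B(c)$ are holonomic, and
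\[
\rank H_\B(c)=\rank\Horn(\B,c)
=d_1d_2-\sum_{\rm dep}\nu_{ij}
=g\cdot\vol(A)+\sum_{\rm indep}\nu_{ij}.
\]
\end{theorem}

\section{Preliminaries on the lattice basis ideal}
\label{sec:prelim}

We identify $\C[\partial]$ with $\C[z]$, where $z_j$ is the symbol of
$\partial_j$, and write $\V(J)\subseteq\C^n$ for the zero set of an ideal $J$.
The torus $\TT=(\C^*)^d$ acts on $\C^n$ by
$t\cdot z=(t^{a_1}z_1,\dots,t^{a_n}z_n)$. We use two textbook facts, in which the
degree of an affine cone means that of its projectivization.

\begin{enumerate}
\item[(a)] If $J$ is homogeneous and $\dim\V(J)=d$, then
\begin{equation}
\label{eq:hilbert}
\dim_\C(\C[z]/J)_{\le m}=\deg(J)\,\frac{m^d}{d!}+O(m^{d-1}),
\end{equation}
where $\deg(J)$ is the sum of the degrees of the $d$-dimensional components of
$\V(J)$, counted with their multiplicities in $J$. If $J$ is generated by two
coprime forms, then $\deg(J)$ is the product of their degrees
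\cite[Section~I.7]{hartshorne}.
\item[(b)] The toric variety $X_A=\overline{\TT\cdot(1,\dots,1)}$ has dimension
$d$ and degree $\vol(A)$, and it is a finite union of $\TT$-orbits
\cite[Chapters~5 and~6]{GKZbook}.
\end{enumerate}

\begin{proposition}
\label{prop:components}
The irreducible components of $\V(I)$ are $g$ translates of $X_A$ by elements of
$(\C^*)^n$, each of multiplicity $1$, and the subspaces $Z_{ij}=\{z_i=z_j=0\}$
with $\nu_{ij}>0$, of multiplicity $\nu_{ij}$.
\end{proposition}

\begin{proof}
On $(\C^*)^n$, the ideal $I$ defines the kernel of the homomorphism
$z\mapsto(z^{b^{(1)}},z^{b^{(2)}})$. This map is a submersion, so its kernel is
reduced. The group $\Z^n/\B\Z^2$ has rank $d$ and torsion of order $g$, so the
kernel consists of $g$ cosets of a $d$-dimensional torus. That torus is
$\TT\cdot(1,\dots,1)$, because $A\B=0$.

Any other component $X$ has dimension at least $n-2$ and lies in a hyperplane
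$z_i=0$. Here $b_i\ne0$, since otherwise $z_i$ would not occur in $T_1$ or $T_2$
and every component would be a cylinder in the direction of $z_i$. Thus some
$T_k$ restricts to a monomial on $z_i=0$, up to sign. Hence $X$ lies in a second
hyperplane $z_j=0$, and $X=Z_{ij}$. Now $T_k$ vanishes on $Z_{ij}$ exactly when
both of its monomials do, that is, when $b_{ik}b_{jk}<0$. This happens for both
values of $k$ if and only if $\nu_{ij}>0$. The list of components is therefore
correct. All of them have codimension $2$, so $T_1$ and $T_2$ are coprime.

Suppose that $\nu_{ij}>0$, and put $p_k=|b_{ik}|$ and $q_k=|b_{jk}|$. Over the
field of rational functions in the variables other than $z_i,z_j$, the
polynomial $T_k$ is a scalar multiple of $z_i^{p_k}-\lambda_kz_j^{q_k}$ with
$\lambda_k\neq0$. The multiplicity of $Z_{ij}$ is the intersection number of
these two plane curves at the origin. The first equation is monic in $z_i$, and
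the origin is its only zero with $z_j=0$. So the intersection number is the
order in $z_j$ of the resultant
\[
\prod_{\xi^{p_1}=\lambda_1}
\bigl(\xi^{p_2}z_j^{\,p_2q_1/p_1}-\lambda_2z_j^{q_2}\bigr).
\]
No factor is zero, by coprimality. The order is thus
$p_1\min(p_2q_1/p_1,\,q_2)=\nu_{ij}$.
\end{proof}

Computing $\deg(I)$ in the two ways given by (a), we obtain the following.

\begin{corollary}
\label{cor:bezout}
We have $d_1d_2=g\cdot\vol(A)+\sum_{\rm indep}\nu_{ij}+\sum_{\rm dep}\nu_{ij}$.
\qed
\end{corollary}

\section{Linearly dependent rows and saturation}
\label{sec:saturation}

In this section we delete the components $Z_{ij}$ for which $b_i$ and $b_j$ are
linearly dependent. A polynomial $f\in\C[\partial]$ is \emph{$A$-homogeneous of
degree $\alpha$} if $Au=\alpha$ for each of its monomials $\partial^u$. In that
case
\begin{equation}
\label{eq:commute}
fE_l=(E_l+\alpha_l)f .
\end{equation}
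An ideal is \emph{$A$-graded} if it has $A$-homogeneous generators, as $I$ does.
Such an ideal is also homogeneous in the usual sense, because of the first row
of~$A$.

\begin{lemma}
\label{lem:saturation}
Let $J$ be $A$-graded, let $b_i,b_j$ be linearly dependent with $i\ne j$, and let
$J'=(J:\langle\partial_i,\partial_j\rangle^\infty)$. Then $J'$ is $A$-graded, and
$H(J,c)=H(J',c)$ for generic $c$.
\end{lemma}

\begin{proof}
The saturation of one graded ideal by another is graded. So $J'$ has finitely
many $A$-homogeneous generators, and it suffices to show that each such
generator $f$, say of degree $\alpha$, lies in $H(J,c)$ for generic $c$.

Choose integers $p,q$, not both zero, with $pb_i+qb_j=0$. The row vector
$pe_i+qe_j$ annihilates $\B$, so it equals $wA$ for some $w\in\Q^d$. Thus
$w\cdot(E-\beta)=p\theta_i+q\theta_j-pc_i-qc_j$. Choose also $m\geq1$ with
$\partial_i^mf,\partial_j^mf\in J$. By the identity
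$x_i^m\partial_i^m=[\theta_i]_m$ and by~\eqref{eq:commute}, the class of $f$ in
$D_n/H(J,c)$ is annihilated by
\[
[\theta_i]_m,\qquad[\theta_j]_m,\qquad
p\theta_i+q\theta_j+w\cdot\alpha-pc_i-qc_j .
\]
The first two polynomials have finitely many common zeros in $\C^2$. Hence,
unless $pc_i+qc_j$ takes one of finitely many values, the three have no common
zero. They then generate the unit ideal of $\C[\theta_i,\theta_j]$, and the
class of $f$ is zero.
\end{proof}

\begin{corollary}
\label{cor:saturated}
There is an $A$-graded ideal $J$ such that $H_\B(c)=H(J,c)$ for generic $c$, the
variety $\V(J)$ has dimension $d$ and is a finite union of $\TT$-orbits, and
\[
\deg(J)=g\cdot\vol(A)+\sum_{\rm indep}\nu_{ij}.
\]
\end{corollary}

\begin{proof}
Starting from $I$, apply Lemma~\ref{lem:saturation} to each dependent pair with
$\nu_{ij}>0$ in turn. This removes the corresponding components $Z_{ij}$ and
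keeps the other components with their multiplicities, so
Proposition~\ref{prop:components} gives the dimension and the degree. The
translates of $X_A$ consist of finitely many orbits by (b). If $b_i,b_j$ are
independent, then no nonzero vector of $\ker A=\B\C^2$ vanishes in both
positions $i$ and $j$. So the columns of $A$ other than $a_i,a_j$ are linearly
independent, and the points of $Z_{ij}$ with a given support form a single
orbit.
\end{proof}

\begin{example}
The system for $F_1$ corresponds to the rows $(1,1)$, $(-1,-1)$, $(1,0)$,
$(-1,0)$, $(0,1)$, $(0,-1)$, so that
$I=\langle\partial_1\partial_3-\partial_2\partial_4,\,
\partial_1\partial_5-\partial_2\partial_6\rangle$. Saturation adds
$f=\partial_3\partial_6-\partial_4\partial_5$, which lowers the degree from $4$
to $3$. Indeed $\partial_1f,\partial_2f\in I$, and
\[
(c_1+c_2)f=x_1\partial_1f+x_2\partial_2f-f\cdot(\theta_1+\theta_2-c_1-c_2)
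\in H_\B(c).
\]
The system for $G_3$ corresponds to the rows $(-2,1)$, $(1,-2)$, $(1,0)$,
$(0,1)$. No two of them are dependent, so the degree remains $4$.
\end{example}

\section{Hilbert functions and holonomic ranks}
\label{sec:rank}

We come to the central step. The ideal $J$ below need not be binomial, radical
or Cohen--Macaulay.

\begin{theorem}
\label{thm:rank}
Let $J$ be an $A$-graded ideal such that $\V(J)$ has dimension $d$ and is a
finite union of $\TT$-orbits. Then $H(J,c)$ is holonomic for all $c$, and
$\rank H(J,c)=\deg(J)$ for generic $c$.
\end{theorem}

\begin{proof}
The principal symbol of $E_l-\beta_l$ is $\varepsilon_l=\sum_ja_{lj}x_jz_j$, so
the characteristic variety is contained in
\[
W=\{(x,z): z\in\V(J),\ \varepsilon_1=\dots=\varepsilon_d=0\}.
\]
If $z$ lies in an orbit $O$, then the rows of the matrix $(a_{lj}z_j)$ span the
tangent space to $O$ at $z$. The fiber of $W$ over $z$ therefore has dimension
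$n-\dim O$. There are finitely many orbits, so $\dim W=n$ and $H(J,c)$ is
holonomic. It also follows that the projection $(x,z)\mapsto x$ from $W$ to
$\C^n$ has finite generic fiber. With $K=\C(x)$, this says that
\begin{equation}
\label{eq:finite}
\dim_K K[z]/\langle J,\varepsilon_1,\dots,\varepsilon_d\rangle<\infty .
\end{equation}

Let $R=K\otimes_{\C[x]}D_n$ be the ring of differential operators with rational
coefficients. Put $N=R/RJ$, and let $N_m\subseteq N$ be the image of the
operators of order at most~$m$. Writing coefficients on the left, we see that
$N_m=K\otimes_\C(\C[\partial]/J)_{\le m}$. By~\eqref{eq:commute}, \emph{right}
multiplication by $E_l$ preserves $RJ$. So $E_1,\dots,E_d$ act on $N$ from the
right as commuting $K$-linear maps, and they send $N_m$ into $N_{m+1}$. This
makes
\[
M=\bigoplus_{m\ge0}N_m
\]
a graded module over the commutative polynomial ring $S=K[s_0,s_1,\dots,s_d]$:
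the variable $s_0$ acts by the inclusions $N_m\subseteq N_{m+1}$, and $s_l$ acts
by $E_l$ for $l\geq1$.

We have $M/s_0M=\bigoplus_m N_m/N_{m-1}=K[z]/\langle J\rangle$, and on this
quotient $s_l$ acts as multiplication by $\varepsilon_l$. By~\eqref{eq:finite}
and the graded Nakayama lemma, $M$ is finitely generated over $S$. A maximal
$S$-linearly independent set of homogeneous elements of $M$ spans a free
submodule $F$, of rank $r$ say, and $M/F$ is annihilated by a nonzero
homogeneous polynomial $h\in S$. Since $M/F$ is a finitely generated module over
$S/\langle h\rangle$, its Hilbert function is $O(m^{d-1})$. Consequently
\[
\dim_KN_m=r\,\frac{m^d}{d!}+O(m^{d-1}),
\]
and comparison with~\eqref{eq:hilbert} gives $r=\deg(J)$.

Finally, $M/(s_0-1)M=N$. The fiber of $M$ at the point $(1,\beta)$ is therefore
\[
N\Big/\sum_l N(E_l-\beta_l)=R/R\,H(J,c),
\]
whose dimension over $K$ is $\rank H(J,c)$. As $M[1/h]=F[1/h]$, this dimension is
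$r$ whenever $h(1,\beta)\ne0$ in $K$. The polynomial $h(1,s_1,\dots,s_d)$ is
nonzero. Expanding its coefficients in a $\C$-basis of $K$ shows that
$h(1,\beta)\ne0$ on a nonempty Zariski open subset of $\C^d$. Since
$c\mapsto\beta=Ac$ is surjective, this condition holds for generic $c$.
\end{proof}

\begin{corollary}
\label{cor:binomial}
For generic $c$, the ideal $H_\B(c)$ is holonomic, of rank
\[
g\cdot\vol(A)+\sum_{\rm indep}\nu_{ij}=d_1d_2-\sum_{\rm dep}\nu_{ij}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rank} to the ideal of Corollary~\ref{cor:saturated}, and
use Corollary~\ref{cor:bezout}.
\end{proof}

\section{Holonomicity and rank of $\Horn(\B,c)$}
\label{sec:horn}

It remains to pass to the classical system. No genericity is needed for this.

\begin{theorem}
\label{thm:horn}
If $H_\B(c)$ is holonomic, then $\Horn(\B,c)$ is holonomic and has the same rank.
\end{theorem}

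\begin{proof}
We first work over the tori. Let $\DD_n$ and $\DD_2$ be obtained from $D_n$ and
$D_2$ by inverting the variables $x_j$ and $y_k$. Choose a rational $2\times n$
matrix $L$ with $L\B=\mathrm{Id}$, and put
$\vartheta=(\vartheta_1,\vartheta_2)=L(\theta-c)$. The commutator of
$\vartheta_k$ with $x^u$ is $(Lu)_k\,x^u$, so
\[
y_k\mapsto x^{b^{(k)}},\qquad y_k\partial_{y_k}\mapsto\vartheta_k
\]
defines a ring homomorphism $\DD_2\to\DD_n$. Its image commutes with the $E_l$,
because $A\B=0$. The rows of $L$ and $A$ together form a basis of $\C^n$. Hence
the monomials of degree at most $m$ in the commuting operators
$\vartheta_1,\vartheta_2,E_1-\beta_1,\dots,E_d-\beta_d$ form a left
$\C[x^{\pm1}]$-basis of the operators of order at most $m$ in $\DD_n$. We may
thus regard $\DD_2$ as a subring of $\DD_n$, and
\begin{equation}
\label{eq:euler}
\DD_n\Big/\sum_l\DD_n(E_l-\beta_l)\;\cong\;
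\C[x^{\pm1}]\otimes_{\C[y^{\pm1}]}\DD_2 ,
\end{equation}
compatibly with the order filtrations and with right multiplication by $\DD_2$.

Since $(\mathrm{Id}-\B L)\B=0$, the rows of $\mathrm{Id}-\B L$ lie in the row
span of $A$. So $\theta_j-(b_j\cdot\vartheta+c_j)$, which is the $j$-th entry of
$(\mathrm{Id}-\B L)(\theta-c)$, is a linear combination of the $E_l-\beta_l$.
It follows that
\[
\Bigl(\prod_{b_{jk}>0}x_j^{b_{jk}}\Bigr)T_k
=\prod_{b_{jk}>0}[\theta_j]_{b_{jk}}-y_k\prod_{b_{jk}<0}[\theta_j]_{-b_{jk}}
\]
is congruent to $H_k$ modulo $\sum_l\DD_n(E_l-\beta_l)$. Dividing both sides
of~\eqref{eq:euler} by the left multiples of $H_1$ and $H_2$, we get an
isomorphism of filtered $\C[x^{\pm1}]$-modules
\begin{equation}
\label{eq:pullback}
\DD_n/\DD_nH_\B(c)\;\cong\;
\C[x^{\pm1}]\otimes_{\C[y^{\pm1}]}\bigl(\DD_2/\DD_2\Horn(\B,c)\bigr).
\end{equation}
Tensoring with $\C(x)$ shows that the two ranks are equal.

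Let $C\subseteq\C^4$ be the characteristic variety of $\Horn(\B,c)$, and let
$C^\circ$ be its part over $y_1y_2\ne0$. The ring $\C[x^{\pm1}]$ is free over
$\C[y^{\pm1}]$, so the tensor product in~\eqref{eq:pullback} commutes with taking
associated graded modules. Thus the characteristic variety of $H_\B(c)$ over
$(\C^*)^n$ is isomorphic to the fiber product
$(\C^*)^n\times_{(\C^*)^2}C^\circ$. The map $(\C^*)^n\to(\C^*)^2$ is surjective
with fibers of dimension $n-2$, and therefore $\dim C^\circ\le2$.

Now consider the coordinate axes, and let $\zeta_k$ be the symbol of
$\partial_{y_k}$. On the hyperplane $y_1=0$ of $\C^4$, the principal symbol of
$H_2$ restricts to
\[
(y_2\zeta_2)^{d_2}\Bigl(\prod_{b_{j2}>0}b_{j2}^{\,b_{j2}}
-y_2\prod_{b_{j2}<0}b_{j2}^{-b_{j2}}\Bigr),
\]
which is a nonzero polynomial. So $C\cap\{y_1=0\}$ has dimension at most $2$. By
symmetry the same holds for $C\cap\{y_2=0\}$, and hence $\dim C\le2$.
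\end{proof}

Together with Corollary~\ref{cor:binomial}, this proves Theorem~\ref{thm:main}.

\section{Lattices of higher rank, and further remarks}
\label{sec:further}

The proof of Theorem~\ref{thm:rank} does not use the equality $n-d=2$. Applied to
the ideal of $X_A$, it recovers the generic rank $\vol(A)$ of a homogeneous
$A$-hypergeometric system \cite{GKZ,adolphson}. Applied to the lattice ideal of
a sublattice of index $g$ in $\ker_\Z A$, which defines the reduced union of $g$
translates of $X_A$, it gives the generic rank $g\cdot\vol(A)$ found
in~\cite[Section~9]{DMS} for lattices of any rank.

In contrast, the last paragraph of the proof of Theorem~\ref{thm:horn} is special
to two variables. A classical Horn system in three variables can fail to be
holonomic although its binomial counterpart is holonomic
\cite[Example~1.3]{BMW2}.

Two questions beyond Theorem~\ref{thm:main} are not addressed by our argument. It
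does not produce a basis of solutions, for which see~\cite{DMS}, and it does not
determine the exact set of exceptional parameters, for which see~\cite{DMM}.

\end{document}
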